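\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Convexity of Ball's Bodies]{Convexity of Ball's Bodies:\\ the Sharp Range, All Radial Weights,\\ and the Equality Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20; Secondary 52A30, 52A40, 26B25}
\keywords{$s$-concave functions, Ball's bodies, radial mean bodies, strict convexity}

\begin{abstract}
Langharst recently proved that the Ball body $K_p(g)$ is convex for all $p>-1$ when $g$ is an integrable, upper semi-continuous, log-concave function that is maximal at the origin and positive near it. We show that $K_p(g)$ is convex for every $s$-concave function $g$ with $g(o)>0$ if and only if $s(p+1)_+\ge-1$. Here $p$ and $s$ are arbitrary real numbers, and nothing else is assumed about $g$.

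We then replace the weight $r^{p-1}\mathrm{d}r$ by an arbitrary Radon measure on $(0,\infty)$. For each $s\le1$, we find all measures for which convexity holds for every $s$-concave function maximal at the origin. They are described by one explicit monotonicity condition.

Finally, we determine the segments in the boundary of $K_p(g)$. It follows that, for every $p>-1$, the radial $p$th mean body of a symmetric or smooth convex body is strictly convex, and that a radial mean body is a polytope only when it comes from a simplex.
\end{abstract}

\maketitle

\section{Introduction}
We work in $\R^n$, $n\ge2$, with origin $o$, and we write $\R_+=[0,\infty)$ and $t_+=\max\{t,0\}$. Given $s\in\R$, a function $g:\R^n\to\R_+$ is \emph{$s$-concave} if
\[
g((1-\lambda)x+\lambda y)\ge\big((1-\lambda)g(x)^s+\lambda g(y)^s\big)^{1/s}
\]
whenever $\lambda\in(0,1)$ and $g(x)g(y)>0$. The case $s=0$ is understood as log-concavity, and the condition weakens as $s$ decreases. We normalize the value at the origin and consider the class
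\[
\CC_s:=\{g:\R^n\to\R_+:\ g\text{ is $s$-concave and }g(o)=1\}
\]
together with its subclass
\[
\CC_s^0:=\{g\in\CC_s:\ g\text{ is upper semi-continuous and }\max g=g(o)\}.
\]
For $p\in\R$ and $g\in\CC_s$, the \emph{$p$th Ball body} of $g$ is the set
\begin{equation}\label{eq:def}
K_p(g)=\{x:T_pg(x)\ge0\},\qquad T_pg(x)=\int_0^\infty\big(g(rx)-\chi_{(0,1]}(r)\big)r^{p-1}\dd r .
\end{equation}
This agrees with the usual definitions; see Section~\ref{sec:prelim}.

For log-concave $g$, the convexity of $K_p(g)$ is due to K. Ball \cite{Ball} when $p\ge1$, and R. Gardner and G. Zhang \cite{GZ} extended it to $p>0$. For positive $p$, S. Bobkov \cite{Bob} relaxed log-concavity to $s\ge-1/(p+1)$; a short proof is in \cite{CFPP}. The bodies with $p\in(-1,0]$ were introduced in \cite{Lan,LMU}. D. Langharst \cite{Lan} proved that they are convex if $g\in\CC_0^0$ is integrable and $o$ is interior to its support. This answered a question of Gardner and Zhang on radial mean bodies, which J. Haddad \cite{Had} had settled in the plane.

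Our first theorem gives the exact range of parameters and removes the side conditions on $g$.

\begin{thm}\label{t:range}
Let $p,s\in\R$. Then $K_p(g)$ is convex for every $g\in\CC_s$ if and only if
\[
s\,(p+1)_+\ge-1 .
\]
If this inequality fails, then $g(x)=(1-s|x_1|)^{1/s}\chi_{[-1,1]^n}(x)$ is a counterexample.
\end{thm}

Thus $g$ need not be integrable, semi-continuous or maximal at the origin. The origin may also lie on the boundary of the support, a case deferred in \cite{Lan}. The proof treats all $p>-1$ at once, and it uses neither smoothing nor Pr\'ekopa's theorem. The range $p\le-1$ is easier and is included for completeness.

The proof of Theorem~\ref{t:range} relies on the homogeneity of the weight, which suggests the following question. For a non-zero positive Radon measure $\mu$ on $(0,\infty)$, put
\[
T_\mu g(x)=\int_{(0,\infty)}\big(g(rx)-\chi_{(0,1]}(r)\big)\dd\mu(r).
\]

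\begin{ques}
For which $\mu$ are all the sets $\{T_\mu g\ge c\}$ convex? In other words, when is $T_\mu g$ always quasi-concave?
\end{ques}

The answer is expressed in terms of
\[
a=\inf\supp\mu,\qquad A(r)=\int_{(0,r]}t\dd\mu(t),\qquad B(r)=\int_{(0,r]}t^2\dd\mu(t).
\]

\begin{defn}\label{d:adm}
Let $s\le1$. The measure $\mu$ is \emph{$s$-admissible} if one of the following holds.
\begin{enumerate}
\item[(a)] $A$ is finite, and on $(a,\infty)$ the measure $\mu$ has a density $w$ for which
\[
\Theta(r)=\frac{A(r)^2}{r^2w(r)}-(1-s)\left(A(r)-\frac{B(r)}{r}\right)
\]
is non-decreasing. Here $\Theta=\infty$ where $w=0$, and an atom at $a$ is allowed.
\item[(b)] $A\equiv\infty$, and $\mu$ has a density $w$ for which $r^2w(r)$ is non-increasing.
\end{enumerate}
\end{defn}

\begin{thm}\label{t:weights}
Let $s\le1$ and let $\mu$ be a non-zero positive Radon measure on $(0,\infty)$. Then $T_\mu g$ is quasi-concave for every $g\in\CC_s^0$ if and only if $\mu$ is $s$-admissible.
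\end{thm}

For $w(r)=r^{p-1}$ with $p>-1$, one finds
\[
\Theta(r)=\frac{1+s(p+1)}{(p+1)^2(p+2)}\,r^{p+1},
\]
in agreement with Theorem~\ref{t:range}. More examples are given in Section~\ref{sec:radial}. For $s>1$, $1$-admissibility is still sufficient, but we do not classify the measures in that range.

As in \cite{Lan}, we reduce sufficiency to a second-order inequality in two variables. We prove that inequality by the $L^2$ duality method of H\"ormander, which D. Cordero-Erausquin and B. Klartag \cite{CK} applied to Ball's theorem for $p>0$. Their approach is an infinitesimal form of mass transport; we use a different auxiliary function, adapted to $\mu$ and $s$.

Next, we settle the case of equality in the triangle inequality for the Minkowski functional $\|x\|_{L}=\inf\{t>0:x\in tL\}$ of $L=K_p(g)$.

\begin{thm}\label{t:equality}
Let $p>-1$ and $s>-1/(p+1)$. Let $g\in\CC_s^0$ be positive near the origin and tend to $0$ at infinity. Then $K_p(g)$ is a convex body with the origin in its interior. Moreover, $\|\cdot\|_{K_p(g)}$ is constant on a segment $[x_0,x_1]$ if and only if $g$ is constant on $[rx_0,rx_1]$ for every $r>0$.
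\end{thm}

The strict inequality on $s$ is needed. Indeed, $(1+|x_1|)^{-p-1}\chi_{[-1,1]^n}(x)$ produces the polyhedral norm $|x_1|+\|x\|_\infty$.

Our main application concerns the radial $p$th mean bodies $R_pK$ of Gardner and Zhang \cite{GZ}. For a convex body $K$, let $\NN(K)$ be the set of outer unit normals at the boundary points where $K$ has a unique supporting hyperplane.

\begin{thm}\label{t:radial}
Let $K\subset\R^n$ be a convex body and let $p>-1$. The norm $\|\cdot\|_{R_pK}$ is constant on $[x_0,x_1]$ if and only if there is $v\in\R^n$ such that
\begin{equation}\label{eq:faces}
|\langle(1-\lambda)x_0+\lambda x_1,u\rangle|=|\langle x_0,u\rangle|+\lambda\langle v,u\rangle
\end{equation}
for all $u\in\NN(K)$ and $\lambda\in[0,1]$. Consequently:
\begin{enumerate}
\item[(i)] if $K$ is centrally symmetric or has $C^1$ boundary, then $R_pK$ is strictly convex;
\item[(ii)] $R_pK$ is a polytope if and only if $K$ is a simplex.
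\end{enumerate}
\end{thm}

Since $p$ does not appear in \eqref{eq:faces}, the cones over the faces of $R_pK$ are the same for all $p>-1$.

Section~\ref{sec:prelim} collects elementary facts about Ball bodies and admissible measures. The two-dimensional inequality is proved in Section~\ref{sec:ineq}. Section~\ref{sec:convex} contains the proofs of Theorems~\ref{t:range}, \ref{t:weights} and \ref{t:equality}. Theorem~\ref{t:radial} and further applications are in Section~\ref{sec:radial}.

\section{Preliminaries on Ball bodies}\label{sec:prelim}

For a fixed $s$, write
\[
\sigma=1-s,\qquad \psi(t)=(1-st)_+^{1/s},
\]
with $\psi(t)=e^{-t}$ if $s=0$, and $\psi(\infty)=0$. Where $st<1$, we have $\psi'=-\psi^{\sigma}$. In particular,
\begin{equation}\label{eq:psi}
\psi(t)=1-t+\tfrac{\sigma}{2}t^2+O(t^3)\qquad(t\to0).
\end{equation}
Every $g\in\CC_s$ can be written as $g=\psi(U)$, with $U:\R^n\to(-\infty,\infty]$ convex and $U(o)=0$. It suffices to take $U=\psi^{-1}(g)$ on $\{g>0\}$ and $U=\infty$ elsewhere.

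The integral in \eqref{eq:def} is well defined in $[-\infty,\infty]$, because its positive part or its negative part is finite. For $p>-1$, the reason is that either $g(rx)=0$ for all $r>0$, or $g(rx)\ge1-Cr$ for some $C$. For $p\le-1$, the reason is that either $g(rx)\le1$ for all $r>0$, or $g(rx)\ge1$ for small $r$. The first argument also applies to $T_\mu g$ if $A$ is finite. If $A\equiv\infty$, we set $T_\mu g(x)=-\infty$ whenever the negative part diverges.

Throughout, $(\lambda^p-1)/p$ means $\log\lambda$ when $p=0$. A change of variables gives
\begin{equation}\label{eq:scaling}
T_pg(\lambda x)=\lambda^{-p}\Big(T_pg(x)-\frac{\lambda^p-1}{p}\Big),\qquad\lambda>0.
\end{equation}
Hence $K_p(g)=\{\|\cdot\|_{K_p(g)}\le1\}$, where
\begin{equation}\label{eq:gauge}
\|x\|_{K_p(g)}=\begin{cases}
\big(p\int_0^\infty g(rx)r^{p-1}\dd r\big)^{-1/p},&p>0,\\[1mm]
\exp(-T_0g(x)),&p=0,\\[1mm]
\big(p\int_0^\infty(g(rx)-1)r^{p-1}\dd r\big)_+^{-1/p},&p<0.
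\end{cases}
\end{equation}
For the functions considered in \cite{Ball,Lan}, these are the functionals used there.

We now turn to general measures. Define
\[
\Phi(u)=\int\big(\chi_{(0,1/u]}-\chi_{(0,1]}\big)\dd\mu,\qquad u\in[0,\infty],
\]
and set $\omega(r)=r^2w(r)$ wherever $\mu$ has a density $w$. There we have $\Phi'(u)=-\omega(1/u)$ almost everywhere. So, when $A\equiv\infty$, condition (b) says exactly that $\Phi$ is concave on $(0,\infty)$. When $A$ is finite, we put
\[
\Lambda(r)=\frac{2}{rA(r)}-\frac{\sigma B(r)}{r^2A(r)^2},\qquad r>a.
\]

\begin{lem}\label{l:adm}
Let $s\le1$, and suppose that $A$ is finite and $\mu$ has a density $w$ on $(a,\infty)$. On a subinterval where $w>0$, the function $\Theta$ is non-decreasing if and only if
\begin{equation}\label{eq:adm}
\frac1{\omega(r)}+\int^r\Lambda(t)\dd t\quad\text{is non-decreasing.}
\end{equation}
If $\Theta$ is non-decreasing on $(a,\infty)$, then so is $A^2/\omega$.
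\end{lem}

\begin{proof}
Under either condition, $1/\omega$ is locally of bounded variation. Since $\dd A=\omega\dd r/r$ and $\dd(A-B/r)=B\dd r/r^2$, we get
\[
\dd\Theta=A^2\big(\dd(1/\omega)+\Lambda\dd r\big).
\]
The last claim holds because $\sigma\ge0$ and $A-B/r$ is non-decreasing.
\end{proof}

In case (a) of Definition~\ref{d:adm}, we always choose the left-continuous version of $\omega$. By the lemma, if $\omega(R)>0$, then $\omega$ is positive and locally bounded on $(a,R]$, and $A^2/\omega$ is bounded there.

\section{A two-dimensional integral inequality}\label{sec:ineq}

In this section, subscripts denote partial derivatives in the variables $(r,z)$. Functions of $(r,z)$ are evaluated at $z=0$ after differentiation. Integrals without limits are over $(0,R]$. Note that $\dd A=r\dd\mu$ and $\dd B=r^2\dd\mu$.

\begin{prop}\label{p:2d}
Let $s\le1$, let $\mu$ be $s$-admissible with $A$ finite, and let $R>a$ satisfy $\omega(R)>0$. Let $U:\R^2\to\R$ be smooth and set $f=\psi(U)$. Suppose that, on $[0,R]\times\{0\}$, the Hessian of $U$ is positive definite, $U_r\ge0$ and $sU<1$. If $\xi\in\R$ satisfies
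\begin{equation}\label{eq:first}
\int f_z\dd A=\frac{f(R)\xi}{R},
\end{equation}
then
\begin{equation}\label{eq:second}
\int f_{zz}\dd B+\Big(-2f_z\xi+\frac{f_r\xi^2}{\omega}+f\Lambda\xi^2\Big)(R)<0 .
\end{equation}
\end{prop}

\begin{proof}
Set $y=f^\sigma$, $m=-f_r/f\ge0$ and $k=-f_z/f$. From $\psi'=-\psi^\sigma$ we obtain
\[
yU_r=fm,\qquad yU_z=fk,\qquad y'=-\sigma my,\qquad f_{zz}=\sigma fk^2-yU_{zz}.
\]
Put $M=\sigma\int fk^2\dd B$, and define
\[
X(r)=\frac1{y(r)}\int_{(0,r]}y\,(c\dd A-\sigma k\dd B),
\]
where the constant $c$ is chosen so that $X(R)=\xi$. This is possible because $A(R)>0$. Let $v=X/\omega$ on $(a,R]$ and $v=0$ on $(0,a]$. Since $|X|\le CA$ for some constant $C$, the function $v^2\omega$ is bounded on $(a,R]$, and so $v\in L^2(\mathrm dB)$. Finally, let
\[
\kappa=k-mv,\qquad Z(r)=\int_{(0,r]}\kappa\dd B,\qquad J(r)=\sigma\int_{(0,r]}\kappa^2\dd B .
\]

We begin with a pointwise estimate. Since $X\dd r=v\dd B$, we have
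\[
\dd X=c\dd A-\sigma k\dd B+\sigma mX\dd r=c\dd A-\sigma\kappa\dd B .
\]
Therefore $c=(X+\sigma Z)/A$ on $(a,R]$. Completing the square and then applying the Cauchy--Schwarz inequality, we get on $(a,R]$
\begin{equation}\label{eq:pointwise}
\Lambda X^2-\frac{2cX}{r}=-\sigma\Big(\frac{BX^2}{r^2A^2}+\frac{2XZ}{rA}\Big)\le\frac{\sigma Z^2}{B}\le J .
\end{equation}

Positive definiteness gives $U_{zz}>2vU_{rz}-v^2U_{rr}$. Integrating against $y\dd B$ yields
\begin{equation}\label{eq:hess}
\int yU_{zz}\dd B>2\int yXU_{rz}\dd r-N,\qquad N:=\int_a^RU_{rr}\frac{yX^2}{\omega}\dd r .
\end{equation}
We integrate both terms on the right by parts. For the first, the definition of $X$ and \eqref{eq:first} give
\begin{equation}\label{eq:cross}
\int yXU_{rz}\dd r=(fk)(R)\xi-c\int fk\dd A+M=(fk)(R)\xi+\frac{cf(R)\xi}{R}+M .
\end{equation}

For the second, note that $X$ is locally Lipschitz on $(a,R]$, with
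\[
(yX^2)'=2yX\omega\Big(\frac cr-\sigma k\Big)+\sigma myX^2\quad\text{almost everywhere}.
\]
By \eqref{eq:adm}, $-\dd(1/\omega)\le\Lambda\dd r$. Hence, as measures on $(a,R)$,
\[
-\dd\Big(\frac{yX^2}{\omega}\Big)\le y\Big(\sigma\omega(2kv-mv^2)+\Lambda X^2-\frac{2cX}r\Big)\dd r .
\]
Multiply this by $U_r\ge0$. Using \eqref{eq:pointwise} and $m(2kv-mv^2)=k^2-\kappa^2$, we find
\[
-U_r\dd\Big(\frac{yX^2}{\omega}\Big)\le\sigma f(k^2-\kappa^2)\dd B+fmJ\dd r .
\]
Now integrate by parts on $[a',R)$, discard the non-positive boundary term at $a'$, and let $a'\downarrow a$. Since $\kappa=k$ on $(0,a]$ and $fm=-f_r$, this gives
\begin{align*}
N&\le\Big(\frac{fm\xi^2}{\omega}\Big)(R)+M-\int f\dd J-\int f_rJ\dd r\\
&=\Big(\frac{fm\xi^2}{\omega}-fJ\Big)(R)+M\\
&\le\Big(\frac{fm\xi^2}{\omega}-f\Lambda\xi^2\Big)(R)+\frac{2cf(R)\xi}{R}+M ,
\end{align*}
where the last step is \eqref{eq:pointwise} at $r=R$. Insert this bound and \eqref{eq:cross} in \eqref{eq:hess}. The terms containing $c$ cancel, and we are left with
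\[
\int yU_{zz}\dd B>M+\Big(2fk\xi-\frac{fm\xi^2}{\omega}+f\Lambda\xi^2\Big)(R),
\]
which is \eqref{eq:second}.
\end{proof}

\section{Convexity of Ball bodies}\label{sec:convex}

\subsection{Power weights}\label{ss:power}
We first replace $g$ by a function that is concave on its support. This step uses the perspective of a convex function, as does the proof of Bobkov's theorem in \cite{CFPP}. We then describe the Ball body by an inequality between a concave function and a convex one. A comparison of this type occurs for polygons in \cite{Had}.

\begin{proof}[Proof of Theorem~\ref{t:range}]
Until Step 3, we assume that $\alpha:=p+1>0$, $s\ge-1/\alpha$ and $g\in\CC_s$.

\smallskip\noindent{\bf Step 1: Passing to a concave function.}
The function $V=g^{-1/\alpha}:\R^n\to(0,\infty]$ is convex. So is its perspective $W(\rho,y)=\rho V(y/\rho)$, $\rho>0$. Hence
\[
Q=\{W\le1\}=\{(\rho,y)\in(0,\infty)\times\R^n:\ \rho^\alpha\le g(y/\rho)\}
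\]
is convex. Let $P$ be its projection onto $\R^n$, and let $\ell(y)\in[0,\infty]$ be the length of the fiber of $Q$ over $y$. Then $\ell$ is concave on the convex set $P$, vanishes outside $P$, and satisfies $\ell(o)=1$. We claim that
\begin{equation}\label{eq:transfer}
T_pg(x)=\alpha\int_0^\infty\big(\ell(rx)-(1-r)_+\big)r^{p-1}\dd r .
\end{equation}
To see this, write
\[
\ell(rx)-(1-r)_+=\int_0^\infty\Big(\mathbf 1\big[\rho^\alpha\le g(rx/\rho)\big]-\mathbf 1\big[\rho^\alpha\le\chi_{(0,1]}(r/\rho)\big]\Big)\dd\rho .
\]
Integrate against $r^{p-1}\dd r$, substitute $r=\rho t$, and use $\int_0^\infty\mathbf 1[\rho^\alpha\le h]\rho^p\dd\rho=h/\alpha$. For fixed $t$, the integrand has the sign of $g(tx)-\chi_{(0,1]}(t)$. So the positive and negative parts of the double integral are $1/\alpha$ times those of the integral in \eqref{eq:def}. One of them is finite, which justifies Fubini's theorem and proves \eqref{eq:transfer}.

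\smallskip\noindent{\bf Step 2: A projective image of a convex set.}
For $y\in P$ and $R>0$, define
\[
L(y)=\int_0^1\big(\ell(ty)-1\big)t^{p-1}\dd t,\qquad \gamma(R)=-R^{-p}\Big(\frac{R^p-1}{p}+\frac1\alpha\Big).
\]
Since $\ell(ty)\ge1-t$, the function $L$ takes values in $[-1/\alpha,\infty]$, and it is concave on $P$. Also $\gamma''(R)=R^{-p-2}$, so $\gamma$ is strictly convex. If $Rx\in P$, then
\[
\int_0^\infty\big(\ell(rx)\chi_{(0,R]}(r)-(1-r)_+\big)r^{p-1}\dd r=R^p\big(L(Rx)-\gamma(R)\big).
\]
By \eqref{eq:transfer} and monotone convergence,
\begin{equation}\label{eq:sup}
T_pg(x)=\alpha\sup\big\{R^p\big(L(Rx)-\gamma(R)\big):\ R>0,\ Rx\in P\big\},
\end{equation}
provided that some such $R$ exists. If none does, then $T_pg(x)<0$ by \eqref{eq:transfer}. Therefore $\{T_pg>0\}$ is the image of the convex set
\[
\{(y,R)\in P\times(0,\infty):\ L(y)>\gamma(R)\}
\]
under $(y,R)\mapsto y/R$. This map sends segments onto segments, so $\{T_pg>0\}$ is convex. By \eqref{eq:scaling},
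\[
K_p(g)=\bigcap_{0<\lambda<1}\lambda^{-1}\{T_pg>0\},
\]
and thus $K_p(g)$ is convex.

\smallskip\noindent{\bf Step 3: The range $p\le-1$.}
Let $s\in\R$ and $g=\psi(U)\in\CC_s$. Put $U'(x)=\lim_{r\downarrow0}U(rx)/r$. If $U'(x)<0$, then $T_pg(x)=\infty$. If $U'(x)>0$, then $T_pg(x)=-\infty$.

Take $x_0,x_1\in K_p(g)$, so that $U'(x_0),U'(x_1)\le0$. If one of these inequalities is strict, then $U'<0$ on the open segment $(x_0,x_1)$, which therefore lies in $K_p(g)$. Otherwise $g\le1$ on both rays. In that case, set $\bar g=\min\{g,1\}$. Then $T_pg\ge T_p\bar g$, with equality at $x_0$ and $x_1$. The function
\[
T_p\bar g(x)=\frac1p\int_0^1\big(\|x\|_{\{g\ge t\}}^{-p}-1\big)\dd t
\]
is concave because $-p\ge1$. So again $[x_0,x_1]\subset K_p(g)$.

\smallskip\noindent{\bf Step 4: Sharpness.}
Let $p>-1$ and $g(x)=\psi(|x_1|)\chi_{[-1,1]^n}(x)$. By \eqref{eq:psi} and \eqref{eq:gauge}, as $\tau\downarrow0$,
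\[
\|(\tau,1,0,\dots,0)\|_{K_p(g)}=1+\frac{\tau}{p+1}+\frac{1+s(p+1)}{2(p+1)(p+2)}\tau^2+O(\tau^3).
\]
This is not a convex function of $\tau$ when $s(p+1)<-1$.
\end{proof}

\subsection{General weights: sufficiency}
Let $\mu$ be $s$-admissible and let $g\in\CC_s^0$. In case (b), $\Phi$ is concave, non-increasing and bounded above. Hence
\[
T_\mu g(x)=\int_0^1\Phi\big(\|x\|_{\{g\ge t\}}\big)\dd t
\]
is concave. If $\mu$ is a single atom, there is nothing to prove. So assume that we are in case (a) and that $b_*=\sup\{r:\omega(r)>0\}>a$.

Write $x_t=(1-t)x_0+tx_1$. We must show that
\begin{equation}\label{eq:qc}
T_\mu g(x_t)\ge\min\{T_\mu g(x_0),T_\mu g(x_1)\},\qquad0\le t\le1 .
\end{equation}
Since $T_\mu g$ is non-increasing along rays from $o$, we may assume that $x_0$ and $x_1$ are linearly independent. Inequality \eqref{eq:qc} is preserved under pointwise limits. Moreover, the restriction of $\mu$ to $(0,b]$ is $s$-admissible for each $b\in(a,b_*)$. We may therefore also assume that $\mu$ is carried by $(0,b]$, where $a<b<\infty$ and $\omega(b)>0$.

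\smallskip\noindent{\bf Step 1: The smooth case.}
Suppose that $g=\psi(U)\chi_C$ with $C=\{U\le h\}$. Here $U$ is smooth and strongly convex with $\min U=U(o)=0$. The level $h>0$ satisfies $sh<1$ and $h\notin\{U(ax_0),U(ax_1)\}$. Put $G(t)=T_\mu g(x_t)$ and $R(t)=1/\|x_t\|_C$.

If $R(i)<a$ for some $i\in\{0,1\}$, then $g(rx_i)=0$ on $\supp\mu$, and \eqref{eq:qc} is clear. Otherwise $R(t)>a$ on $[0,1]$, and $G$ is finite and continuous. It is enough to rule out a minimum of $G$ at a point $t_*\in(0,1)$.

Suppose that $t_*$ is such a point, and set
\[
f(r,z)=\psi\big(U(rx_{t_*}+z(x_1-x_0))\big),\qquad R=\min\{R(t_*),b\}.
\]
If $R<b$, let $\eta$ be a subgradient of the convex function $1/R(\cdot)$ at $t_*$. If $R=b$, let $\eta=0$. In both cases, for small $|t|$,
\[
\min\{R(t_*+t),b\}\le R_t:=(1/R+\eta t)^{-1}.
\]
Consequently, with the last integral oriented,
\begin{equation}\label{eq:barrier}
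\begin{split}
0&\le G(t_*+t)-G(t_*)\\
&\le\int_{(0,R]}\big(f(r,rt)-f(r,0)\big)\dd\mu(r)+\int_R^{R_t}f(r,rt)w(r)\dd r .
\end{split}
\end{equation}
By Taylor's formula, the first integral equals
\[
t\int_{(0,R]}f_z\dd A+\frac{t^2}2\int_{(0,R]}f_{zz}\dd B+o(t^2).
\]
The second integral vanishes if $R=b$. If $R<b$, the substitution $1/r=1/R-\tau$ turns it into $\int_0^{-\eta t}f(r,rt)\omega(r)\dd\tau$. From \eqref{eq:adm} and the continuity of $\Lambda$, we get
\[
\omega(r)\le\omega(R)+R^2\omega(R)^2\Lambda(R)\tau+o(\tau)\qquad\text{for }\tau>0,
\]
and the reverse inequality for $\tau<0$. Also $f(r,rt)=f+R^2f_r\tau+Rf_zt+O(t^2)$, with the coefficients evaluated at $(R,0)$. Put $\xi=R\,\omega(R)\eta$. In all cases, and for either sign of $t$, the second integral is thus at most
\[
-t\,\frac{f(R,0)\xi}{R}+\frac{t^2}2\Big(-2f_z\xi+\frac{f_r\xi^2}{\omega}+f\Lambda\xi^2\Big)(R)+o(t^2).
\]
By \eqref{eq:barrier}, the total coefficient of $t$ must vanish, which is \eqref{eq:first}. The total coefficient of $t^2$ must then be non-negative. This contradicts Proposition~\ref{p:2d}.

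\smallskip\noindent{\bf Step 2: Approximation.}
Let $h$ increase to $1/s$ if $s>0$, and to $\infty$ otherwise. By monotone convergence, \eqref{eq:qc} holds for $g=\psi(U)$ with $U$ as in Step 1.

Next, let $U$ be a convex $C^1$ function with $\min U=U(o)=0$. Define $U_\varepsilon$ by mollifying $U$ at scale $\varepsilon$, subtracting the first-order Taylor polynomial at $o$, and adding $\varepsilon|x|^2$. Then $U_\varepsilon$ is as in Step 1. Since $\nabla U(o)=o$, we have $\nabla U_\varepsilon\to\nabla U$ locally uniformly. As $\psi$ is $1$-Lipschitz on $\R_+$, for each $x$ we obtain
\[
\sup_{0<r\le b}r^{-1}\big|\psi(U_\varepsilon(rx))-\psi(U(rx))\big|\longrightarrow0 .
\]
Since $A(b)<\infty$, inequality \eqref{eq:qc} passes to $\psi(U)$.

Finally, let $g=\psi(U)\in\CC_s^0$ be arbitrary. By upper semi-continuity, replacing $U$ by its lower semi-continuous hull does not change $g$. The Moreau envelopes $U_j(x)=\inf_y\{U(y)+j|x-y|^2\}$ are convex and $C^1$, satisfy $\min U_j=U_j(o)=0$, and increase to $U$. Hence $T_\mu(\psi(U_j))\downarrow T_\mu g$, and \eqref{eq:qc} follows. \hfill\qedsymbol

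\subsection{General weights: necessity}
Assume that $T_\mu g$ is quasi-concave for all $g\in\CC_s^0$. We write $(\tau,u)$ for the point $(\tau,u,0,\dots,0)$. Given $0<u_1<u_2<1/a$, we use the notation
\begin{gather*}
u=\tfrac12(u_1+u_2),\qquad r=1/u,\\
\Delta_1=\Phi(u_1)-\Phi(u),\qquad\Delta_2=\Phi(u)-\Phi(u_2),\qquad\Delta=\Delta_1+\Delta_2 .
\end{gather*}

\smallskip\noindent{\bf Case 1: $A$ is finite.}
Take $g(x)=\psi(|x_1|)\chi_{[-1,1]^n}(x)$. For $u'>0$ and $0\le\tau\le u'$,
\[
T_\mu g(\tau,u')=\Phi(u')-D(\tau,u'),\qquad D(\tau,u')=\int_{(0,1/u']}\big(1-\psi(\tau t)\big)\dd\mu(t).
\]
Quasi-concavity on the segment from $(\tau,u_1)$ to $(0,u_2)$ shows that, for $0\le\tau\le u_1$,
\begin{equation}\label{eq:test}
D(\tau,u_1)\le\Delta\quad\Longrightarrow\quad\Delta_2\ge D(\tau/2,u).
\end{equation}

Suppose that $1/u_1$ is an atom of $\mu$. Fix a small $\tau>0$ with $D(\tau,u_1)\le\mu(\{1/u_1\})$, and let $u_2\downarrow u_1$. Then $\Delta_2\to0$, whereas $D(\tau/2,u)$ has a positive limit because $1/u_1>a$. This contradicts \eqref{eq:test}. So $\mu$ has no atoms in $(a,\infty)$, and $A$, $B$, $\Lambda$ are continuous there.

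Now let $u_2-u_1\to0$, with $u_1,u_2$ in a compact subinterval of $(0,1/a)$. All error terms below are uniform. Choose $\tau$ with $D(\tau,u_1)=\Delta$, so that $\tau=\Delta/A(r)+o(\Delta)$. We have $A(1/u_1)=A(r)+r\Delta_1+o(\Delta)$. Hence \eqref{eq:psi} and \eqref{eq:test} give
\begin{align*}
\Delta&=\tau\big(A(r)+r\Delta_1\big)-\tfrac\sigma2B(r)\tau^2+o(\Delta^2),\\
2\Delta_2&\ge\tau A(r)-\tfrac\sigma4B(r)\tau^2+o(\Delta^2).
\end{align*}
Subtracting, we see that $\delta:=\Delta_2-\Delta_1$ satisfies
\[
\delta\ge-\tau r\Delta_1+\tfrac\sigma4B(r)\tau^2+o(\Delta^2).
\]
In particular $\Delta_1\le\Delta/2+O(\Delta^2)$. Substituting this back, we obtain
\begin{equation}\label{eq:delta}
\delta\ge-\tfrac14r^2\Lambda(r)\Delta^2+o(\Delta^2).
\end{equation}

Fix $r_0>a$. For $\varepsilon\ge0$, define
\[
E_\varepsilon(r)=\exp\Big(-\int_{r_0}^r\big(t^2\Lambda(t)+\varepsilon\big)\dd\mu(t)\Big),\qquad\Xi_\varepsilon(u)=\int_{r_0}^{1/u}E_\varepsilon\dd\mu .
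\]
Put $\lambda=r^2\Lambda(r)+\varepsilon$. Expanding $E_\varepsilon$ around $r$, and using that $\mu$ has no atoms there, we find
\begin{align*}
\frac{2\Xi_\varepsilon(u)-\Xi_\varepsilon(u_1)-\Xi_\varepsilon(u_2)}{E_\varepsilon(r)}
&=\delta+\frac\lambda2(\Delta_1^2+\Delta_2^2)+o(\Delta^2)\\
&=\delta+\frac\lambda4\delta^2+\frac\lambda4\Delta^2+o(\Delta^2).
\end{align*}
The map $\delta\mapsto\delta+\lambda\delta^2/4$ is increasing near $0$. So, by \eqref{eq:delta}, the last expression is at least $\varepsilon\Delta^2/4+o(\Delta^2)$. For $\varepsilon>0$, the continuous function $\Xi_\varepsilon$ is therefore locally midpoint concave, and hence concave, on $(0,1/a)$. Letting $\varepsilon\downarrow0$ shows that $\Xi_0$ is concave.

It follows that $\mu$ has a density on $(a,\infty)$ for which $\beta=E_0\omega$ is non-increasing. On the interval where $\beta>0$, we have $\dd E_0=-\Lambda\beta\dd r$, and so
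\[
\dd(1/\omega)=E_0\dd(1/\beta)-\Lambda\dd r\ge-\Lambda\dd r .
\]
To the right of that interval, $\Theta=\infty$. By Lemma~\ref{l:adm}, $\mu$ is $s$-admissible.

\smallskip\noindent{\bf Case 2: $A\equiv\infty$.}
Here $a=0$, and we must show that $\Phi$ is concave. As $\Phi$ is monotone, it suffices to fix $u_1<u_2$ with $\Delta>0$ and to prove that $\Delta_2\ge\Delta/2$. The function
\[
I(\tau)=\int_{(0,1/u_2]}(\tau t-1)_+\dd\mu(t)
\]
is finite and convex, and its right derivative $I'$ tends to $\infty$. Choose $\tau_0>0$ with $I'(\tau_0)>0$, and let
\[
\tau_{j+1}=\tau_j\big(1+I'(\tau_j)^{-1/2}\big).
\]
Since $I'$ is locally bounded, $\tau_j\to\infty$. Thus $\sum_jI'(\tau_j)^{-1/2}=\infty$, which forces $I'(\tau_{j+1})/I'(\tau_j)\to1$ along a subsequence. Put
\[
\varepsilon_j=\frac{\Delta}{I(\tau_{j+1})-I(\tau_j)},\qquad g_j(x)=\big(1-\varepsilon_j(|x_1|-1)_+\big)_+\,\chi_{[-1,1]}(x_2).
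\]
Then $g_j\in\CC_1^0\subset\CC_s^0$. Also $\varepsilon_j\tau_{j+1}\to0$, because $I(\tau_{j+1})-I(\tau_j)\ge\tau_jI'(\tau_j)^{1/2}$. Hence
\[
T_\mu g_j(\tau,u')=\Phi(u')-\varepsilon_jI(\tau)+o(1)
\]
uniformly for $0\le\tau\le\tau_{j+1}$ and $u'\in[u_1,u_2]$.

Along the subsequence, the values of $T_\mu g_j+\varepsilon_jI(\tau_j)$ at $(\tau_{j+1},u_1)$ and at $(\tau_j,u_2)$ both tend to $\Phi(u_2)$. The value at their midpoint tends to $\Phi(u)-\Delta/2$. Quasi-concavity gives $\Delta_2\ge\Delta/2$, and the proof of Theorem~\ref{t:weights} is complete. \hfill\qedsymbol

\subsection{The equality case}
\begin{proof}[Proof of Theorem~\ref{t:equality}]
We keep the notation of Section~\ref{ss:power}. Decreasing $s$, we may assume that $-1/\alpha<s<0$. The convex function $g^s$ is finite near $o$ and tends to infinity. So, for some $C$,
\begin{equation}\label{eq:decay}
(1-C|x|)_+\le g(x)\le\min\{1,C|x|^{1/s}\}.
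\end{equation}
By \eqref{eq:gauge} and Theorem~\ref{t:range}, $K_p(g)$ is a convex body with $o$ in its interior, and its boundary is $\{T_pg=0\}$. The ``if'' part of the theorem is clear.

For the converse, we may rescale and pass to subsegments. It is therefore enough to assume that $[x_0,x_1]\subset\partial K_p(g)$ with $x_0\ne x_1$, and to prove that $g(rx_0)=g(rx_1)$ for all $r>0$. Note that $x_0$ and $x_1$ are then linearly independent.

By \eqref{eq:decay}, every $(\rho,y)\in Q$ satisfies $\rho\le1$ and $|y|\le C'\rho^{1+\alpha s}$. Hence $\overline Q=Q\cup\{(0,o)\}$ is compact, and $P$ is a convex body with $o$ in its interior. Write the fiber of $\overline Q$ over $y\in P$ as $[\rho_-(y),\rho_+(y)]$. The function $\rho_+$ is concave, $\rho_-$ is convex, and $\rho_-(y)>0$ for $y\neq o$.

The supremum in \eqref{eq:sup} is attained at $R=1/\|x\|_P$. So, if $R_i=1/\|x_i\|_P$ and $y_i=R_ix_i$, then $L(y_i)=\gamma(R_i)$. The point $(y_0+y_1)/(R_0+R_1)$ lies in $[x_0,x_1]$. Applying \eqref{eq:sup} at this point gives
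\[
\gamma\Big(\frac{R_0+R_1}2\Big)\ge L\Big(\frac{y_0+y_1}2\Big)\ge\frac{L(y_0)+L(y_1)}2=\frac{\gamma(R_0)+\gamma(R_1)}2 .
\]
Since $\gamma$ is strictly convex, $R_0=R_1$ and equality holds throughout. Thus $L(y_0)=L(y_1)$. Moreover, $\ell=\rho_+-\rho_-$ is affine on $S_t=[ty_0,ty_1]$ for almost every $t\in(0,1)$, and so for every such $t$ by continuity. It follows that both $\rho_+$ and $\rho_-$ are affine on $S_t$.

\smallskip\noindent\emph{Claim.} Let $\rho$ be $\rho_+$ or $\rho_-$. If $W(\rho(y),y)=1$ at a relative interior point $y$ of $S_t$, then $\rho$ is constant on $S_t$.

\smallskip
Indeed, $y\mapsto W(\rho(y),y)$ is convex and at most $1$ on $S_t$, so it is identically $1$. This means that $V(y/\rho(y))=1/\rho(y)$ on $S_t$. The map $(\rho,y)\mapsto(1/\rho,y/\rho)$ preserves segments, so $V$ is affine on the segment traced by $y/\rho(y)$. But $V^{-\alpha s}=g^s$ is convex and $0<-\alpha s<1$. Hence $V$ is constant on that segment, and the claim follows.

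\smallskip
Since $g$ is non-increasing along rays, we always have $W(\rho_+(y),y)=1$. So $\rho_+$ is constant on each $S_t$.

Suppose that the claim does not apply to $\rho_-$ on $S_t$, so that $W(\rho_-(y),y)<1$ on the relative interior of $S_t$. For such $y$, the point $y/\rho_-(y)$ is the last point of $\supp g$ on its ray. Otherwise $V$ would be continuous there, and the fiber would extend below $\rho_-(y)$. Thus $\rho_-=\|\cdot\|_{\supp g}$ on $S_t$. In either case,
\[
\rho_-(ty_1)-\rho_-(ty_0)\in\{0,td\},\qquad\text{where } d=\|y_1\|_{\supp g}-\|y_0\|_{\supp g}.
\]
This difference is continuous in $t\in(0,1)$ and does not change sign. Its integral against $t^{p-1}\dd t$ is $L(y_0)-L(y_1)=0$. Hence it vanishes.

The two compact convex sets $\{(\rho,r):r\ge0,\ (\rho,rx_i)\in\overline Q\}$, $i=0,1$, therefore have the same fibers over every $r<R_0$. They have empty fibers over $r>R_0$, so they coincide. Since
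\[
g(rx)=\max\{\rho^\alpha:(\rho,\rho rx)\in\overline Q\},
\]
we conclude that $g(rx_0)=g(rx_1)$ for all $r>0$.
\end{proof}

\section{Radial mean bodies and applications}\label{sec:radial}

Let $K\subset\R^n$ be a convex body. For $y\in K$, put $\varrho_K(y,x)=\sup\{r\ge0:y+rx\in K\}$. For $p>-1$, the radial $p$th mean body of $K$ is defined by
\[
\|x\|_{R_pK}=\Big(\frac1{\vol_n(K)}\int_K\varrho_K(y,x)^p\dd y\Big)^{-1/p},
\]
with the geometric mean at $p=0$. By Fubini's theorem (see \cite{GZ,Lan}),
\[
R_pK=K_p(g_K),\qquad\text{where } g_K(x)=\frac{\vol_n(K\cap(K+x))}{\vol_n(K)} .
\]
Writing $K^x=K\cap(K+x)$, we have
\begin{equation}\label{eq:incl}
K^{(1-\lambda)x+\lambda x'}\supset(1-\lambda)K^{x}+\lambda K^{x'} .
\end{equation}
So $g_K\in\CC^0_{1/n}$ by the Brunn--Minkowski inequality.

We need two classical facts. First, if two convex bodies and their Minkowski average all have the same volume, then the two bodies are translates \cite[Theorem 7.1.1]{Sch}. See \cite{BBL} for a study of the strict concavity of covariograms along these lines. Second, if $h_K$ denotes the support function of $K$, then \cite[Theorem 18.8]{Roc}
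\begin{equation}\label{eq:tangent}
K=\{y:\langle y,u\rangle\le h_K(u)\text{ for all }u\in\NN(K)\}.
\end{equation}
As $K$ is bounded, it follows that $\NN(K)$ positively spans $\R^n$.

\begin{proof}[Proof of Theorem~\ref{t:radial}]
Write $\NN=\NN(K)$, $x_\lambda=(1-\lambda)x_0+\lambda x_1$ and $q(x,u)=\min\{0,\langle x,u\rangle\}$. Since $2q(x,u)=\langle x,u\rangle-|\langle x,u\rangle|$, condition \eqref{eq:faces} is equivalent to the existence of $e\in\R^n$ with
\begin{equation}\label{eq:faces2}
q(x_\lambda,u)=q(x_0,u)+\lambda\langle e,u\rangle,\qquad u\in\NN,\ \lambda\in[0,1].
\end{equation}
By \eqref{eq:tangent},
\begin{equation}\label{eq:Kx}
K^{rx}=\{y:\langle y,u\rangle\le h_K(u)+rq(x,u)\text{ for all }u\in\NN\}.
\end{equation}
If \eqref{eq:faces2} holds, then $K^{rx_\lambda}=K^{rx_0}+\lambda re$ for all $r>0$. So $\|\cdot\|_{R_pK}$ is constant on $[x_0,x_1]$.

Conversely, suppose that the norm is constant on $[x_0,x_1]$. By Theorem~\ref{t:equality}, $g_K(rx_\lambda)$ does not depend on $\lambda$. For small $r>0$, the inclusion \eqref{eq:incl} and the first fact above give a vector $e_r$ such that
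\begin{equation}\label{eq:translates}
K^{rx_\lambda}=K^{rx_0}+\lambda re_r,\qquad\lambda\in[0,1].
\end{equation}
We claim that, for $u\in\NN$ and $x\in\R^n$,
\begin{equation}\label{eq:support}
h_{K^{rx}}(u)=h_K(u)+rq(x,u)+o(r)\qquad(r\downarrow0).
\end{equation}
The upper bound follows from \eqref{eq:Kx}. For the lower bound, let $y\in\partial K$ have $u$ as its only outer unit normal. If $\langle\zeta,u\rangle<q(x,u)$, then both $y+r\zeta$ and $y+r(\zeta-x)$ lie in $K$ for small $r$. That is, $y+r\zeta\in K^{rx}$, which proves \eqref{eq:support}.

By \eqref{eq:translates} and \eqref{eq:support}, $\lambda\langle e_r,u\rangle\to q(x_\lambda,u)-q(x_0,u)$ for all $u\in\NN$. Since $\NN$ spans $\R^n$, the vectors $e_r$ converge, and their limit satisfies \eqref{eq:faces2}.

(i) In both cases $\NN=-\NN$. Comparing \eqref{eq:faces} for $u$ and $-u$ gives $\langle v,u\rangle=0$. Then $|\langle x_\lambda,u\rangle|$ is constant in $\lambda$ for every $u\in\NN$, and so $x_0=x_1$.

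(ii) If $K$ is a simplex, then $R_pK$ is a dilate of $K-K$ by \cite[Theorem 5.5]{GZ}, and hence is a polytope. Conversely, let $R_pK$ be a polytope. Call a non-zero, finitely supported function $d:\NN\to\R_+$ a \emph{relation} if $\sum_u d(u)u=o$. For a relation $d$, set
\[
F_d(x)=\sum_{u}d(u)|\langle x,u\rangle| .
\]
By \eqref{eq:faces}, $F_d$ is constant on each facet of $R_pK$, and so on its connected boundary. Thus every $F_d$ is a positive multiple of $\|\cdot\|_{R_pK}$.

In particular, the support of each relation spans $\R^n$. As $n\ge2$, the set $\NN$ contains no antipodal pair. Furthermore, $F_d$ fails to be differentiable exactly on the union of the hyperplanes $u^\perp$ with $d(u)>0$. Hence all relations have the same support. For each $u\in\NN$, Carath\'eodory's theorem expresses $-u$ as a positive combination of at most $n$ elements of $\NN$. So the common support is all of $\NN$, and it has at most $n+1$ elements. By \eqref{eq:tangent}, $K$ is a simplex.
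\end{proof}

Theorems~\ref{t:range} and \ref{t:weights} also apply to variants of radial mean bodies.

\medskip\noindent{\bf The Weighted Setting.}
Let $\nu$ be a Radon measure on $\R^n$ that is $s$-concave in the sense of Borell \cite{Bor}, with $s\le1$. This means that
\[
\nu((1-\lambda)D_0+\lambda D_1)\ge\big((1-\lambda)\nu(D_0)^s+\lambda\nu(D_1)^s\big)^{1/s}
\]
for compact sets $D_0,D_1$ of positive measure. If $\nu(K)>0$, then \eqref{eq:incl} shows that $g_{K,\nu}(x)=\nu(K^x)/\nu(K)$ belongs to $\CC_s^0$. By Theorem~\ref{t:range}, the weighted radial mean bodies $K_p(g_{K,\nu})$ of \cite{LP} are convex whenever $p>-1$ and $s(p+1)\ge-1$. For example, if $s\ge-1$, then they are convex for all $p\in(-1,0]$. This covers heavy-tailed weights such as the Cauchy distribution.

\medskip\noindent{\bf The Orlicz Setting.}
Let $\varphi:(0,\infty)\to\R$ be non-decreasing, right-continuous and non-constant, and extend it to $[0,\infty]$ by its limits.

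\begin{cor}
Let $K$, $\nu$ and $s$ be as above. If the measure $\mathrm d\varphi$ is $s$-admissible, then
\[
\Big\{x\in\R^n:\int_K\varphi\big(\varrho_K(y,x)\big)\dd\nu(y)\ge c\Big\}
\]
is convex for every $c\in\R$.
\end{cor}

\begin{proof}
By Fubini's theorem, the integral equals $\nu(K)\big(\varphi(1)+T_{\mathrm d\varphi}\,g_{K,\nu}(-x)\big)$. Now apply Theorem~\ref{t:weights}.
\end{proof}

For $0\le s\le1$, there is a simple sufficient condition: $w(r)\dd r$ is $s$-admissible if $A$ is finite and $t\mapsto w(e^t)$ is log-concave. Indeed, $A(e^t)=\int_{-\infty}^t\omega(e^\tau)\dd\tau$ is then log-concave, so $A/\omega$ is non-decreasing. Since $B\le rA$, we get
\[
\dd\Theta\ge\Big(\frac Ar-\frac{\sigma B}{r^2}\Big)\dd r\ge0
\]
wherever $w>0$. For every $p>-1$, this applies to $r^{p-1}e^{-r}$ and to the restriction of $r^{p-1}$ to any interval.

On the other hand, admissibility is not preserved by sums. For a smooth positive weight with $A$ finite, $1$-admissibility means that $t\mapsto1/A(e^t)$ is convex. Differentiating twice shows that $r^{p-1}+r^{q-1}$, with $-1<p<q$, is $1$-admissible exactly when $q+1\le(3+2\sqrt2)(p+1)$.

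\end{document}
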